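\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\leng}[1]{\mathsf{Length}(#1)}
\newcommand{\conv}{\mathsf{Conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qst}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}

\title{Non-smooth convex caustics via the support function.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold and Bialy built a family of strictly convex curves with corners for
which a string of a special length produces a $C^2$-smooth billiard table. We
show that every strictly convex curve has this property, for every length of
the string. The proof uses only Cauchy's perimeter formula and the implicit
function theorem. It also gives $C^\infty$-smooth tables whose caustic has a
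corner. In the second part of the paper the same formula is used to shorten
the geometric proof of Innami's theorem.
\end{abstract}

\section{Introduction.}

Let $\Gamma$ be a closed convex $C^1$-smooth curve in the plane, regarded as
the boundary of a Birkhoff billiard table (see \cite{Tab} for background).
Throughout, $\bar\gamma$ is a compact convex set with non-empty interior and
$\gamma$ is its boundary. The set is \emph{strictly convex} if $\gamma$
contains no segment. A \emph{corner} is a point of $\gamma$ lying on more than
one supporting line.

\begin{definition}
Suppose that $\bar\gamma$ lies strictly inside $\Gamma$. We call $\gamma$ a
\emph{convex caustic} for $\Gamma$ if the billiard reflection takes supporting
lines of $\bar\gamma$ to supporting lines of $\bar\gamma$.
\end{definition}

Tables with a given caustic come from the \emph{string construction}. Denote by
$F(P)$ the perimeter of the convex hull $\conv(P\cup\bar\gamma)$. The
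construction assigns to a \emph{string parameter} $S>\leng{\gamma}$ the level
set $\Gamma=\{F=S\}$.

\begin{thm}[Stoll (1930), \cite{Stoll}; Turner (1982), \cite{Turner}]
\label{thm:string}
\leavevmode
\begin{enumerate}
\item For each $S>\leng{\gamma}$ the set $\{F=S\}$ is a closed convex $C^1$
curve, and $\gamma$ is its caustic.
\item If $\gamma$ is a convex caustic for $\Gamma$, then $F$ is constant on
$\Gamma$.
\end{enumerate}
\end{thm}

In general one cannot expect more than $C^1$: the table built around a triangle
has jumps of curvature (see \cite{Hub}). Fetter \cite{Fetter} found that for a
regular polygon with at least five sides a special value of $S$ makes the jumps
cancel. Strictly convex examples were found later.

\begin{thm}[Arnold, Bialy (2017), \cite{AB}]\label{thm:AB}
For some one-parameter family of strictly convex non-smooth compact sets
$\bar\gamma$, and suitable string parameters, the string construction gives
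$C^2$-smooth curves $\Gamma$.
\end{thm}

In \cite{AB} the curve $\gamma$ has the symmetries of a square, and the string
is tuned so that one of its ends reaches a corner just as the other leaves one.
Two equations are then solved for the germ of $\gamma$ at a corner, and the germ
is extended to a closed curve by Borel's theorem and an intermediate value
argument. We show that none of these choices is needed. Identify the plane with
$\mathbb C$, write $\ip{z}{w}=\Re(z\bar w)$, and let
\[
h(\theta)=\max_{X\in\bar\gamma}\ip{X}{e^{i\theta}}
\]
be the support function of $\bar\gamma$.

\begin{thm}\label{thm:main}
For every strictly convex $\bar\gamma$ and every $S>\leng{\gamma}$ the string
construction gives a $C^2$-smooth curve $\Gamma$. If in addition $h\in C^k$,
$1\leqslant k\leqslant\infty$, then $\Gamma$ is $C^{k+1}$-smooth.
\end{thm}

Theorem \ref{thm:AB} follows at once. Take the lenses
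\[
\bar\gamma_t=\{|z-t|\leqslant1\}\cap\{|z+t|\leqslant1\},\qquad 0<t<1,
\]
and any $S>\leng{\gamma_t}$. Each lens is strictly convex and has two corners
with exterior angle $2\arcsin t$, so no two of them are similar.

The idea is to describe $\gamma$ by its supporting lines rather than by its
points. The normal to $\Gamma$ at $P$ depends only on the two supporting lines
through $P$. At a corner the point of contact stops for a while, but the line
continues to turn, and $h$ remains of class $C^1$. The point of contact jumps
only at a segment of $\gamma$. So it is the sides of the triangle, and not its
vertices, that cause the jumps of curvature.

The ingredients are classical. The gradient of $F$ underlies the usual proof of
Theorem \ref{thm:string} (see \cite{Tab}, and \cite{AFOR} for normed planes).
The expression of $F$ as a mean width is familiar in convex geometry (see e.g.\
\cite{BS}), and so is Lemma \ref{lm:support} below. The closest earlier
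arguments we know are those of Glutsyuk \cite{Glu} and Yakovlev
\cite[Lemma 2]{Yak}, who obtain smoothness of string curves from smoothness of
the field of bisectors. Both assume that $\gamma$ is smooth with non-zero
curvature. Our observation is that, once the support function is used, this
assumption can be replaced by strict convexity.

The paper \cite{AB} also contains a geometric proof of the following result.

\begin{thm}[Innami (2002), \cite{Innami}]\label{thm:Innami}
A table $\Gamma$ having convex caustics $\gamma_n$ with rotation numbers
$\rho_n\to\frac12$ is an ellipse.
\end{thm}

We keep the idea of Arnold and Bialy that the caustics collapse to a segment.
A direct estimate lets us do without their lemmas on nested caustics and
without the continuity of the rotation number.

\subsection*{Structure of the paper.}
In Section \ref{sec:string} we differentiate $F$ and, to be self-contained,
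reprove Theorem \ref{thm:string}. Section \ref{sec:nonsmooth} contains the
proof of Theorem \ref{thm:main} and further examples. Section
\ref{sec:Innami}, which is independent of it, treats Innami's theorem. Two
questions are collected in Section \ref{sec:open}.

\section{Length of the string.}\label{sec:string}

In this section $\bar\gamma$ need not be strictly convex. We use \emph{Cauchy's
formula} (see \cite{Sch}): the perimeter of a compact convex set in the plane
equals the integral of its support function over $[0,2\pi]$, the perimeter of a
segment being twice its length. The support function of the convex hull of two
sets is the maximum of their support functions. Hence
\begin{equation}\label{eq:F}
F(P)=\int_0^{2\pi}\max\left\{h(\theta),\ip{P}{e^{i\theta}}\right\}d\theta .
\end{equation}

Let $P\notin\bar\gamma$, and put
\[
g(P,\theta)=\ip{P}{e^{i\theta}}-h(\theta)
=\min_{X\in\bar\gamma}\ip{P-X}{e^{i\theta}} .
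\]
The directions of the vectors $P-X$, $X\in\bar\gamma$, fill a closed arc. Its
length $\omega(P)\in(0,\pi)$ is the angle at which $\gamma$ is seen from $P$.
Therefore $g(P,\cdot)$ has exactly two zeros modulo $2\pi$, which we write as
\[
\alpha=\alpha(P)\qquad\mbox{and}\qquad\beta=\beta(P)=\alpha+\pi-\omega(P).
\]
It is positive on $(\alpha,\beta)$ and negative on $(\beta,\alpha+2\pi)$. The
vectors $e^{i\alpha}$ and $e^{i\beta}$ are the outer normals of the two
supporting lines through $P$.

\begin{lm}\label{lm:grad}
Outside $\bar\gamma$ the function $F$ is of class $C^1$, and
\begin{equation}\label{eq:grad}
\nabla F=i\left(e^{i\alpha}-e^{i\beta}\right)
=2\cos\frac{\omega}{2}\;e^{i(\alpha+\beta)/2}.
\end{equation}
In particular, $\nabla F(P)$ is non-zero and parallel to the bisector of the
angle at which $\gamma$ is seen from $P$.
\end{lm}

\begin{proof}
The integrand in \eqref{eq:F} is $1$-Lipschitz in $P$. If $g(P,\theta)\neq0$,
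then near $P$ the integrand is affine, with gradient $e^{i\theta}$ when $g>0$
and $0$ when $g<0$. For a given $P$ this covers all but two values of $\theta$.
By dominated convergence, $F$ is continuously differentiable and
$\nabla F=\int_\alpha^\beta e^{i\theta}d\theta$, which is \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:string}]
\leavevmode
\begin{enumerate}
\item By \eqref{eq:F} the function $F$ is convex. It equals $\leng{\gamma}$ on
$\bar\gamma$ and tends to infinity with $|P|$. So $\{F\leqslant S\}$ is a
compact convex set with $\bar\gamma$ in its interior. By Lemma \ref{lm:grad}
its boundary is the regular level $\{F=S\}$, and the reflection at any point of
this curve interchanges the two supporting lines through that point.

\item The reflection at $P\in\Gamma$ permutes the two supporting lines through
$P$. The only lines through $P$ that it fixes are the normal and the tangent,
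and the tangent misses $\bar\gamma$. So the two supporting lines are
interchanged, and the tangent is that one of their two bisectors which misses
$\bar\gamma$. It is thus orthogonal to $\nabla F(P)$, and $F$ is constant along
$\Gamma$.\qedhere
\end{enumerate}
\end{proof}

\section{Non-smooth caustics.}\label{sec:nonsmooth}

Now let $\bar\gamma$ be strictly convex. Then the supporting line with outer
normal $e^{i\theta}$ touches $\gamma$ at a single point $X(\theta)$. We recall
the proof of a standard fact (see \cite[Section 1.7]{Sch}).

\begin{lm}\label{lm:support}
The function $h$ is of class $C^1$, and
$h'(\theta)=\ip{X(\theta)}{ie^{i\theta}}$.
\end{lm}

\begin{proof}
Any limit point of $X(\varphi)$ as $\varphi\to\theta$ maximizes
$\ip{\cdot}{e^{i\theta}}$ on $\bar\gamma$, and so equals $X(\theta)$. Thus $X$
is continuous. By the definition of $h$,
\[
\ip{X(\theta)}{e^{i\varphi}-e^{i\theta}}\leqslant h(\varphi)-h(\theta)
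\leqslant\ip{X(\varphi)}{e^{i\varphi}-e^{i\theta}} .
\]
Divide by $\varphi-\theta$ and let $\varphi\to\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h\in C^k$; by Lemma \ref{lm:support} one can always take $k=1$. Then $g$
is a $C^k$ function of $(P,\theta)$, and
\begin{equation}\label{eq:key}
g=\ip{P-X(\theta)}{e^{i\theta}},\qquad
\partial_\theta g=\ip{P-X(\theta)}{ie^{i\theta}} .
\end{equation}
These are the two coordinates of the vector $P-X(\theta)$ in an orthonormal
frame. For $P\notin\bar\gamma$ this vector is non-zero, so $g$ and
$\partial_\theta g$ never vanish together. By the implicit function theorem,
the two zeros $\alpha$ and $\beta$ of $g(P,\cdot)$ are locally $C^k$ functions
of $P$. Then \eqref{eq:grad} shows that $F$ is of class $C^{k+1}$ outside
$\bar\gamma$. Since $\Gamma$ is a regular level of $F$, it is a $C^{k+1}$ curve.
\end{proof}

This completes the proof of Theorem \ref{thm:AB} as well. The rest of the
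section is not needed for it.

\begin{rem}
The curvature of $\Gamma$ is positive. Indeed, put $a=|P-X(\alpha)|$ and
$b=|P-X(\beta)|$. By \eqref{eq:key}, $\partial_\theta g$ equals $a$ at $\alpha$
and $-b$ at $\beta$. Hence $\nabla\alpha=-e^{i\alpha}/a$ and
$\nabla\beta=e^{i\beta}/b$. Differentiating the normal angle
$\nu=(\alpha+\beta)/2$ along the unit tangent $ie^{i\nu}$, we get
\[
\kappa=\frac12\left(\frac1a+\frac1b\right)\cos\frac{\omega}{2}.
\]
This is the classical mirror equation (see \cite{GK,Tab}).
\end{rem}

Question 3 of \cite{AB} asks how irregular a convex caustic of a regular table
can be, and it is remarked there that the method did not produce a $C^3$ table.
Theorem \ref{thm:main} gives a partial answer.

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item Some $C^2$-smooth table has a strictly convex caustic whose corners are
dense in it.
\item Some $C^\infty$-smooth table has a strictly convex caustic with a corner.
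\end{enumerate}
\end{cor}

\begin{proof}
\leavevmode
\begin{enumerate}
\item \textbf{Dense corners.} Enumerate the rational points of $(0,1)$ as
$q_1,q_2,\dots$ and put
\[
f(x)=\sum_{n=1}^\infty 2^{-n}\min\left\{\frac{x}{q_n},\frac{1-x}{1-q_n}\right\},
\qquad 0\leqslant x\leqslant1 .
\]
This function is continuous and concave, and it vanishes exactly at $0$ and
$1$. All the terms are concave, so the slope of $f$ drops at every $q_n$, and
$f$ is affine on no interval. Hence the set
$\bar\gamma=\{0\leqslant x\leqslant 1,\ |y|\leqslant f(x)\}$ is strictly convex,
with corners at all the points $(q_n,\pm f(q_n))$. Theorem \ref{thm:main}
applies with $k=1$.

\item \textbf{Infinitely smooth table.} Fix $t\in(0,\frac\pi2)$ and a
$\pi$-periodic $C^\infty$ function $r$ that is zero on $[-t,t]$ and positive on
$(t,\pi-t)$. Put
\[
Y(\theta)=\int_0^\theta r(u)\,ie^{iu}\,du .
\]
The integrand changes sign under $u\mapsto u+\pi$, so $Y$ is $2\pi$-periodic.
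Let $\bar\gamma$ be the convex hull of its image. For a fixed $\theta$,
\[
\frac{d}{du}\ip{Y(u)}{e^{i\theta}}=r(u)\sin(\theta-u).
\]
So on $[\theta-\pi,\theta+\pi]$ the function $\ip{Y(u)}{e^{i\theta}}$ is maximal
at $u=\theta$. It is maximal at another point $u$ only if $r$ vanishes between
$u$ and $\theta$, and then $Y(u)=Y(\theta)$. Thus the supporting line with outer
normal $e^{i\theta}$ meets $\bar\gamma$ only at $Y(\theta)$. Since $\bar\gamma$
is not a point, it has non-empty interior and is strictly convex. The origin is
a corner, because $Y(\theta)=0$ for $|\theta|\leqslant t$. Finally,
$h(\theta)=\ip{Y(\theta)}{e^{i\theta}}$ is of class $C^\infty$, and Theorem
\ref{thm:main} applies with $k=\infty$.\qedhere
\end{enumerate}
\end{proof}

\section{Short proof of Innami's result.}\label{sec:Innami}

Let $\gamma$ be any convex caustic for $\Gamma$. By Theorem \ref{thm:string},
$F$ takes a constant value $S$ on $\Gamma$. Orient the supporting lines so that
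$\bar\gamma$ is on their left, and label them by the angle of the outer normal.
The reflection at $P\in\Gamma$ takes the line $\alpha(P)$ to the line
$\beta(P)$, turning it by $\pi-\omega(P)$. The rotation number $\rho$ of the
caustic is the average of these turns along an orbit, divided by $2\pi$. In
other words, the average of $\omega$ over the points of reflection is
$\pi(1-2\rho)$.

\begin{lm}\label{lm:thin}
Let $D$ be the diameter of $\Gamma$. There are points $A$ and $B$ within
distance $D$ of $\Gamma$ such that for all $P\in\Gamma$
\[
\bigl|\,|PA|+|PB|+|AB|-S\,\bigr|\leqslant2\pi^2D\left(\tfrac12-\rho\right).
\]
\end{lm}

\begin{proof}
By Lemma \ref{lm:grad} the function $\omega$ is continuous on $\Gamma$. Let $Q$
be a point of its minimum, so that $\omega(Q)\leqslant\pi(1-2\rho)$. Project
$\bar\gamma$ orthogonally to the bisector of the angle at which it is seen from
$Q$. The image is a segment $AB$ within distance $D$ of $Q$. The projection
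moves each point of $\bar\gamma$ by at most
\[
D\sin\frac{\omega(Q)}{2}\leqslant\varepsilon:=\pi D\left(\tfrac12-\rho\right),
\]
so the support functions of $\bar\gamma$ and $AB$ differ by at most
$\varepsilon$. Applying \eqref{eq:F} to both sets, we see that $F(P)=S$ differs
from the perimeter of the triangle $PAB$ by at most $2\pi\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Innami}]
Lemma \ref{lm:thin} gives points $A_n$, $B_n$ for each $\gamma_n$. They stay in
a bounded set, so along a subsequence $A_n\to A$ and $B_n\to B$. The oscillation
of $|PA_n|+|PB_n|$ over $P\in\Gamma$ is at most $4\pi^2D(\frac12-\rho_n)$, which
tends to zero. Hence $|PA|+|PB|$ is constant on $\Gamma$. The constant exceeds
$|AB|$, since $\Gamma$ is not contained in a segment. So the simple closed curve
$\Gamma$ lies on an ellipse with foci $A$ and $B$ (a circle if $A=B$), and
therefore coincides with it.
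\end{proof}

\begin{rem}
In \cite{AB} segments and points are also admitted as caustics. For them the
conclusion is immediate. For a segment $AB$ the reflection law says that
$|PA|+|PB|$ has zero derivative along $\Gamma$ off the line $AB$. For a point it
says that all the normals of $\Gamma$ pass through this point.
\end{rem}

\section{Open problems.}\label{sec:open}

We end with two questions that the method does not settle. The second example in
Corollary \ref{cor:examples} relies on the vanishing of $r$ on an interval,
which is impossible for a non-zero analytic function.

\begin{qst}
Can a real-analytic table have a convex caustic with non-empty interior and a
corner?
\end{qst}

The two examples of Corollary \ref{cor:examples} cannot be combined by means of
Theorem \ref{thm:main}. If $h\in C^2$, then the radius of curvature $h+h''$ is
continuous, and an arc on which it is positive has no corners.

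\begin{qst}
Can the corners of a convex caustic of a $C^3$-smooth table be dense in the
caustic?
\end{qst}

\end{document}
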